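\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\Gamma}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ham}{\mathsf{Ham}}
\newcommand{\CycHam}{\mathsf{CycHam}}
\newcommand{\Plan}{\mathsf{PlanEq}}
\newcommand{\CycEq}{\mathsf{CycEq}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
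\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ac}{\textup{\textexclamdown}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Id}{\mathrm{Id}}

\title[Koszulity of Hamiltonian paths and cycles]
{A short proof of the Koszul property for Hamiltonian paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lyskov proved that the contractad $\Ham$ of Hamiltonian paths and its right
module $\CycHam$ of Hamiltonian cycles are Koszul. We give a shorter proof,
valid over any field, which does not compute the Koszul duals. We show that a
Koszul complex is a retract of any linear complex over the same module that is
exact below its top degree. Such a complex is obtained by cutting arbitrary
orderings of the vertices into paths.
\end{abstract}
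\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The aim of this note is to give a short and self-contained proof of the main
theorem of Lyskov's paper~\cite{Lys24} on Hamiltonian paths and cycles.

Contractads~\cite{Lys23} are analogues of operads in which the inputs of an
operation are the vertices of a connected graph. Hamiltonian paths provide an
example. Contract a connected subgraph of $\Gr$ to a vertex, take a directed
Hamiltonian path of the quotient, and replace the new vertex by a directed
Hamiltonian path of the subgraph. The outcome is either a Hamiltonian path of
$\Gr$ or is declared to be zero. This rule defines a contractad $\Ham$.
Inserting paths into Hamiltonian cycles in the same way defines a right
$\Ham$-module $\CycHam$.

Every quadratic right module $\M$ over a quadratic contractad $\Pop$ has a
Koszul complex $\M^{\ac}\circ\Pop\to\M$. The module is Koszul when this complex
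is a resolution, and the contractad is Koszul when its trivial module $\one$ is.
We reprove the following result~\cite[Th.~4.4.1, 4.4.2]{Lys24}.

\begin{thm*}[Theorem~\ref{thm::main}]
Over any field, $\Ham$ is a quadratic Koszul contractad and $\CycHam$ is a
quadratic Koszul right $\Ham$-module.
\end{thm*}

The only earlier proof known to us is the original one, and most of it is spent
on making the two Koszul complexes explicit. It finds presentations of $\Ham$ and
$\CycHam$, and introduces a contractad $\Plan$ and a module $\CycEq$ made of the
vertex orderings realised by admissible planar binary trees. It then shows that
realisable orderings survive edge contractions, finds presentations of $\Plan$
and $\CycEq$, and identifies these objects with the Koszul duals. After this
preparation the Koszul complexes split into complexes of simplices and of their
boundaries, one for each realisable ordering.

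We avoid this preparation by using \emph{all} orderings. The resulting complex of
free modules can be written down at once. It is not a resolution, but on a graph
with $n$ vertices its homology lies in the top degree $n-1$. We call such a
complex \emph{almost exact}, and we show that nothing more is needed.

\begin{thm*}[Theorem~\ref{thm::criterion}]
Let $\M$ be a quadratic module with unary generators over a binary quadratic
contractad. Then $\M$ is Koszul if and only if there is an almost exact linear
complex over $\M$.
\end{thm*}

The reason is that a Koszul complex is always exact in degrees $n-1$ and $n-2$.
Exactness in degree $n-2$ gives comparison maps in both directions, and exactness
in degree $n-1$ forces their composite on the Koszul complex to be the identity.
The only homology computation left is the identity
$\partial(g\wedge x)=x-g\wedge\partial x$ in an exterior algebra. It covers paths
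and cycles together and also yields their quadratic presentations. Bases of the
Koszul duals and the counting identities of~\cite{Lys24} follow as corollaries.

Several ingredients have precedents. Splitting a complex by vertex orderings into
simplices is the last step of Lyskov's proof, and we apply his idea to a larger
complex. He also considers modules of all orderings~\cite[Sec.~3.4]{Lys24}, which
he decomposes over $\Plan$ and uses for enumeration. For complete graphs, the
Koszul property of the module of cycles is due to Markl~\cite{Mar99}, who also
showed that the chains of simplices form a free module over the associative
operad. For graded algebras, Polishchuk~\cite{Pol95} used a spectral sequence to
deduce the Koszul property from a linear complex with homology close to the
diagonal. Eisenbud, Fl\o ystad and Schreyer~\cite{EFS03} used comparison maps to
recognise the linear part of a minimal resolution. Our criterion is a contractad
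variant of these ideas, and Lemma~\ref{lemma::top} is the analogue of a standard
property of quadratic algebras, see~\cite[Ch.~2]{PP05}. The proofs below take
only definitions from the literature.

\subsection*{Organisation}
In Section~\ref{sec::contractads}, we fix notation and build the almost exact
complexes for paths and cycles. In Section~\ref{sec::koszul}, we prove the
criterion and the main theorem. In Section~\ref{sec::applications}, which is not
needed for the proof, we derive the two corollaries.

\section{Contractads and the complex of cuts}\label{sec::contractads}
In this section, we recall the definitions of $\Ham$ and $\CycHam$
from~\cite{Lys24}. We then attach a complex of free modules to each of them and
compute its homology.

\subsection{Contractads and linear complexes}
We work over a field $\kk$. Graphs are finite, simple, non-empty and connected,
except that the complement $\overline{\Gr}$ of a graph may be disconnected. The
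letter $n$ always denotes the number of vertices of $\Gr$.

A \emph{tube} is a set $G$ of vertices inducing a connected subgraph $\Gr|_G$. We
write $I\vdash\Gr$ if $I$ is a partition of the vertex set into tubes. The graph
$\Gr/I$ has the blocks of $I$ as vertices, two blocks being adjacent if an edge of
$\Gr$ joins them. We write $\Gr/G$ when all blocks other than $G$ are singletons.
Partitions of $\Gr/J$ are identified with the partitions $I\vdash\Gr$ refined by
$J$, so that $(\Gr/J)/I=\Gr/I$.

A \emph{graphical collection} assigns a vector space to each graph, functorially
in isomorphisms. Graphical collections form a monoidal category under the product
\[
(\Pop\circ\Q)(\Gr)=\bigoplus_{I\vdash\Gr}\Pop(\Gr/I)\otimes
\bigotimes_{G\in I}\Q(\Gr|_G).
\]
Its unit $\one$ is $\kk$ on one-vertex graphs and zero elsewhere. A
\emph{contractad} is a monoid $\Pop$ in this category. A \emph{right module} is a
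collection $\M$ with an associative and unital action $\M\circ\Pop\to\M$, and the
free module on a collection $\W$ is $\W\circ\Pop$. Below, $\Pop$ and $\M$ lie in
homological degree zero and $\Pop(\Gr)=\kk$ for $n=1$. The projection
$\Pop\to\one$ then makes $\one$ a right module, called \emph{trivial}.

\begin{defi}
A linear complex over $\M$ is a complex of right $\Pop$-modules
\[
\cdots\xrightarrow{\partial}\Lc_1\xrightarrow{\partial}\Lc_0
\xrightarrow{\partial}\Lc_{-1}=\M\to 0
\]
in which $\Lc_i=\W_i\circ\Pop$ for $i\geq0$, with $\W_i$ supported on graphs with
$i+1$ vertices. It is almost exact if $H_i(\Lc(\Gr))=0$ for all $\Gr$ and all
$i\leq n-2$.
\end{defi}

Putting $\W=\bigoplus_i\W_i$, we have for $i\geq0$
\begin{equation}\label{eq::linear}
\Lc_i(\Gr)=\bigoplus_{I\vdash\Gr,\ |I|=i+1}\W(\Gr/I)\otimes
\bigotimes_{G\in I}\Pop(\Gr|_G).
\end{equation}
In particular, the top term of $\Lc(\Gr)$ is $\Lc_{n-1}(\Gr)=\W(\Gr)$.

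\subsection{Hamiltonian paths and cycles}
We treat two cases at once. An \emph{ordering} of $\Gr$ is a linear order
$(v_1,\dots,v_n)$ of its vertices in the \emph{path case}, and a cyclic order
$[v_1,\dots,v_n]$ in the \emph{cycle case}. Its \emph{gaps} are the ordered pairs
$(v_i,v_{i+1})$ for $i<n$, together with $(v_n,v_1)$ in the cycle case. A gap
$(u,v)$ is \emph{bad} if $u$ and $v$ are distinct and not adjacent, and
\emph{good} otherwise.

The space $\Ham(\Gr)$ has a basis of linear orders without bad gaps, and
$\CycHam(\Gr)$ has a basis of cyclic orders without bad gaps. Thus, as
in~\cite{Lys24}, a graph with one or two vertices has exactly one Hamiltonian
cycle.

Let $\sigma$ be an ordering of $\Gr/J$, and let $P_G$ be a directed Hamiltonian
path of $\Gr|_G$ for each $G\in J$. Replacing every $G$ by $P_G$ gives an ordering
$\sigma'$ of $\Gr$. The structure maps
\[
\Ham\circ\Ham\to\Ham,\qquad \CycHam\circ\Ham\to\CycHam
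\]
send $(\sigma;(P_G))$ to $\sigma'$ if $\sigma'$ has no bad gaps, and to zero
otherwise.

\subsection{The complex of cuts}
For an ordering $\sigma$, let $\Lambda(\sigma)$ be the exterior algebra generated
by its gaps, with the differential
\[
\partial(g_1\wedge\dots\wedge g_r)=\sum_{j=1}^r(-1)^{j-1}
g_1\wedge\dots\wedge\widehat{g_j}\wedge\dots\wedge g_r.
\]
We place a monomial with $r$ factors in degree $r$ in the path case, and in degree
$r-1$ in the cycle case. The monomials that omit at least one bad gap span a
subcomplex. Let $L(\sigma)$ be the quotient by this subcomplex. The \emph{complex
of cuts} is
\[
\Lc(\Gr)=\bigoplus_{\sigma}L(\sigma),
\]
where $\sigma$ runs over all orderings of $\Gr$. The monomial $1$ is non-zero in
$L(\sigma)$ exactly when $\sigma$ has no bad gaps. So in the cycle case
$\Lc_{-1}=\CycHam$. In the path case $\Lc_0=\Ham$, and we append the projection to
$\Lc_{-1}:=\one$, which affects only one-vertex graphs.

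\begin{prop}\label{prop::cuts}
The complex of cuts is an almost exact linear complex of $\Ham$-modules, over
$\one$ in the path case and over $\CycHam$ in the cycle case. For $n=1$ it is
exact. For $n\geq2$, the dimension of $H_{n-1}(\Lc(\Gr))$ is the number of
orderings without good gaps.
\end{prop}
\begin{proof}
Let $\W(\Gr)$ be the direct sum of the top exterior powers in the algebras
$\Lambda(\sigma)$. Consider a monomial of degree $i\geq0$ and cut $\sigma$ at the
gaps occurring in it. This gives $i+1$ pieces, and the monomial is non-zero in
$L(\sigma)$ exactly when all pieces are paths. A non-zero monomial therefore
amounts to a partition $I\vdash\Gr$ into $i+1$ blocks, a directed Hamiltonian path
in each block, and a product of all gaps of an ordering of $\Gr/I$. This is the
decomposition~\eqref{eq::linear} with $\Pop=\Ham$.

Now let $\sigma'$ be obtained from $\sigma$ by substituting paths $P_G$. A gap
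$(G,G')$ of $\sigma$ gives the gap of $\sigma'$ between $P_G$ and $P_{G'}$. This
embeds $\Lambda(\sigma)$ in $\Lambda(\sigma')$ as a subcomplex. Bad gaps stay bad,
so we get a chain map $L(\sigma)\to L(\sigma')$. It keeps the cuts, substitutes
the paths, and returns zero exactly when a bad gap is left uncut. Hence it is the
action of $(P_G)$ on $\W\circ\Ham$ and on $\CycHam$, and $\partial$ is a morphism
of modules.

If $\sigma$ has a good gap $g$, then multiplication by $g$ is well defined on
$L(\sigma)$, and
\[
\partial(g\wedge x)+g\wedge\partial x=x.
\]
So $L(\sigma)$ is exact. If $\sigma$ has no good gap, then $L(\sigma)$ is the line
spanned by the product of all gaps, in degree $n-1$. This settles the case
$n\geq2$. For $n=1$ the complex is the identity map $\kk\to\kk$ in both cases.
\end{proof}

\begin{example}
For the path graph with vertices $1,2,3,4$, the complex of cuts in the path case
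is $\kk^{24}\to\kk^{36}\to\kk^{16}\to\kk^{2}$. Its homology is two-dimensional,
lies in degree $3$, and comes from the orderings $(2,4,1,3)$ and $(3,1,4,2)$.
\end{example}

\section{Koszul contractads and modules}\label{sec::koszul}
In this section, we recall the Koszul complex, prove the criterion, and apply it
to the complex of cuts.

\subsection{Koszul complexes}\label{sec::koszul_complex}
We spell out the definitions of~\cite[Sec.~4.2, 4.3]{Lys24} in the case that we
need. A rooted tree is \emph{$\Gr$-admissible} if its leaves are the vertices of
$\Gr$ and the leaves above each node form a tube. Let $\E$ be a collection
supported on two-vertex graphs. The component $\T(\E)(\Gr)$ of the free contractad
is the direct sum, over binary $\Gr$-admissible trees, of the tensor products with
one factor $\E$ for each node. We refer to these factors as labels.

A \emph{binary quadratic contractad} is a quotient
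$\Pop=\T(\E)/\langle\R\rangle$, with $\R\subset\T(\E)$ supported on three-vertex
graphs. A \emph{quadratic module with unary generators} is a cokernel
\[
\M=\operatorname{coker}(\Ho\circ\Pop\to\V\circ\Pop),
\]
with $\V$ supported on one-vertex graphs and $\Ho\subset\V\otimes\E$ on two-vertex
graphs. We take $\E$ and $\V$ finite-dimensional. The trivial module is given by
$\V=\kk$ and $\Ho=\E$.

Let $\F=\V\circ\T(s\E)$, where the suspension $s\E$ lies in degree one and the
Koszul sign rule applies. We regard $\V$ as the label of an extra unary node below
the root. Suppose that a tree $S$ is obtained from a tree of $\F(\Gr)$ by
contracting one edge between two nodes. Define a linear map $c_S$ on $\F(\Gr)$ as
follows. It vanishes on the trees that do not contract to $S$. On the others, it
desuspends the labels at the ends of the contracted edge and composes them: in
$\M$ if the lower end is the extra node, and in $\Pop$ otherwise. The
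\emph{Koszul dual comodule} is
\[
\M^{\ac}(\Gr)=\bigcap_S\ker c_S\subset\F(\Gr).
\]
This agrees with~\cite{Lys24}. Indeed, the two compositions have kernels $s\Ho$
and $s^2\R$. Hence $(\M^{\ac})^*$ is the quotient of $\F^*$ by all trees with an
inserted relation from $\Ho^{\bot}$ or $\R^{\bot}$, which is the quadratic dual
module $\M^!$ up to suspension.

A \emph{cherry} is a node labelled by $s\E$ whose two inputs are leaves. We
identify it with the edge $e$ of $\Gr$ formed by these leaves. The map
\[
\partial_e\colon\F(\Gr)\to\F(\Gr/e)\otimes\E(\Gr|_e)
\]
cuts off the cherry $e$ and desuspends its label. It is bijective on the span of
the trees with cherry $e$, and zero on the other trees. The sum
$\sum_e\partial_e$ extends to an endomorphism $\partial$ of the free module
$\F\circ\Pop$. Writing $S/G$ for the tree $S$ with the node on the leaves $G$ cut
off, we have three identities for $x\in\F(\Gr)$.
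\begin{itemize}
\item[(a)] If the edges $e$ and $e'$ are disjoint, then
$\partial_e\partial_{e'}x=-\partial_{e'}\partial_ex$, because the two labels are
odd.
\item[(b)] If $S$ has a cherry $e$, then
$c_S(x)=\pm(c_{S/e}\otimes\Id)(\partial_ex)$ up to the suspension of the label
of $e$, because the contracted edge does not touch this cherry.
\item[(c)] If $S$ has a node whose inputs are three leaves, forming a tube $G$,
then $\pm c_S(x)$ is the component of $\partial^2x$ on the tree $S/G$ in
$\F(\Gr/G)\otimes\Pop(\Gr|_G)$. Indeed, both are obtained by desuspending and
composing the two labels of the subtree with leaves $G$.
\end{itemize}
They show that $\partial$ preserves $\M^{\ac}\circ\Pop$ and squares to zero there.

\begin{defi}
The augmented Koszul complex $\Kc$ of $\M$ is the linear complex formed by
$(\M^{\ac}\circ\Pop,\partial)$ and the projection $\Kc_0=\V\circ\Pop\to\M$. The
module $\M$ is Koszul if $\Kc$ is exact. The contractad $\Pop$ is Koszul if the
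module $\one$ is Koszul.
\end{defi}

\begin{lemma}\label{lemma::top}
For every $\M$ as above, $\Kc(\Gr)$ is exact in degrees $n-1$ and $n-2$.
\end{lemma}
\begin{proof}
For $n=1$ and $n=2$ the complex is, respectively, $0\to\V\to\M(\Gr)\to0$ and
$0\to\Ho(\Gr)\to\V\otimes\E(\Gr)\to\M(\Gr)\to0$. Both are exact. Let $n\geq3$.
Every binary tree has a cherry, so $\partial$ is injective on
$\F(\Gr)\supset\Kc_{n-1}(\Gr)$.

Let $y\in\Kc_{n-2}(\Gr)=\bigoplus_e\M^{\ac}(\Gr/e)\otimes\E(\Gr|_e)$ satisfy
$\partial y=0$. Write $y=\sum_e\partial_ex_e$, where $x_e\in\F(\Gr)$ is supported
on the trees with cherry $e$. Two cherries $e\neq e'$ of one tree are disjoint.
By~(a), the component of $\partial y$ at the partition with non-trivial blocks
$e,e'$ is $\partial_{e'}\partial_e(x_e-x_{e'})$. It vanishes, so $x_e$ and
$x_{e'}$ agree on every tree having both cherries. Hence the $x_e$ glue to a
single $x\in\F(\Gr)$ with $\partial x=y$.

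It remains to see that $c_S(x)=0$ for each $S$. Choose a node of $S$ all of whose
inputs are leaves. Since $n\geq3$, it is a cherry or a ternary node. In the first
case $c_S(x)=0$ by~(b), because $y\in\Kc_{n-2}(\Gr)$. In the second case
$c_S(x)=0$ by~(c), because $\partial^2x=\partial y=0$.
\end{proof}

\subsection{A criterion for the Koszul property}
We keep the assumptions of Section~\ref{sec::koszul_complex} on $\Pop$ and $\M$.

\begin{theorem}\label{thm::criterion}
If $\Lc$ is an almost exact linear complex over $\M$, then $\Kc(\Gr)$ is a retract
of $\Lc(\Gr)$ for every graph $\Gr$. The module $\M$ is Koszul if and only if such
a complex $\Lc$ exists.
\end{theorem}
\begin{proof}
Fix $\Gr$. Let $\Lc'$ and $\Lc''$ be linear complexes over $\M$ with generators
$\W'$ and $\W''$. Consider a family of linear maps
$f_I\colon\W'(\Gr/I)\to\W''(\Gr/I)$ indexed by $I\vdash\Gr$. For each
$J\vdash\Gr$ it defines a map $f\colon\Lc'(\Gr/J)\to\Lc''(\Gr/J)$, equal to
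$f_I\otimes\Id$ on the summands~\eqref{eq::linear} and to the identity on
$\M(\Gr/J)$. These maps commute with the action of $\Pop$. We call $f$ a
\emph{comparison} if they also commute with $\partial$. Compatibility with graph
isomorphisms is not required, so the characteristic of $\kk$ plays no role.

\begin{claim*}
If $\Lc''(\Gr/J)$ is exact in degree $|J|-2$ for all $J$, then a comparison
$\Lc'\to\Lc''$ exists. If it is also exact in degree $|J|-1$ for all $J$, then the
comparison is unique.
\end{claim*}

We construct $f_J$ by induction on $m=|J|$. The maps $f_I$ with $|I|<m$ already
define $f$ on $\Lc'(\Gr/J)$ in degrees at most $m-2$. There $f$ commutes with
$\partial$, because it does so on the generators $\W'(\Gr/I)$ and both maps
commute with the action. The only new condition is
\begin{equation}\label{eq::lift}
\partial f_J(w)=f(\partial w)\qquad\text{for }w\in\W'(\Gr/J).
\end{equation}
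The right hand side has degree $m-2$, and
$\partial f(\partial w)=f(\partial^2w)=0$. Exactness in degree $m-2$ allows us to
solve~\eqref{eq::lift} on a basis. Exactness in the top degree $m-1$ makes the
solution unique. This proves the claim.

By the claim and Lemma~\ref{lemma::top}, there are comparisons
$\psi\colon\Kc\to\Lc$ and $\varphi\colon\Lc\to\Kc$, and the only comparison
$\Kc\to\Kc$ is the identity. Hence $\varphi\psi=\Id$, and $\Kc(\Gr)$ is a retract
of $\Lc(\Gr)$. It follows that $\Kc(\Gr)$ is exact in degrees at most $n-2$. It is
exact in degree $n-1$ by Lemma~\ref{lemma::top}, so $\M$ is Koszul. Conversely, if
$\M$ is Koszul, we may take $\Lc=\Kc$.
\end{proof}

\subsection{Koszulity of Hamiltonian paths and cycles}
We can now prove the main theorem.

\begin{theorem}\label{thm::main}
Over any field, $\Ham$ is a quadratic Koszul contractad and $\CycHam$ is a
quadratic Koszul right $\Ham$-module.
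\end{theorem}
\begin{proof}
By Proposition~\ref{prop::cuts} and Theorem~\ref{thm::criterion}, we only have to
find presentations as in Section~\ref{sec::koszul_complex}. We read them off the
first terms of the complex of cuts.

In the cycle case, the exact sequence
$\W_1\circ\Ham\to\W_0\circ\Ham\to\CycHam\to0$ is already such a presentation, with
$\V=\W_0$ and $\Ho=\partial\W_1$.

In the path case, $\E:=\W_1$ is the two-vertex part of $\Ham$, and the
differential from $\Lc_1=\E\circ\Ham$ to $\Lc_0=\Ham$ is the composition in
$\Ham$. On three-vertex graphs we have $\Lc_1=\T(\E)$. Put $\R=\partial\W_2$ and
$\Q=\T(\E)/\langle\R\rangle$. Since $\partial^2=0$, there is a morphism of
contractads $\pi\colon\Q\to\Ham$, which is bijective for $n\leq2$. Let $n\geq3$
and assume that $\pi$ is bijective on smaller graphs. Then $\partial$ factors as
\[
\Lc_1(\Gr)=(\E\circ\Q)(\Gr)\longrightarrow\Q(\Gr)\xrightarrow{\ \pi\ }\Ham(\Gr).
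\]
The first arrow is onto, because every tree splits at its root. It kills
$\partial\Lc_2(\Gr)$, which is spanned by substitutions into elements of $\R$. By
exactness in degrees $0$ and $1$, the induced map
$\Lc_1(\Gr)/\partial\Lc_2(\Gr)\to\Ham(\Gr)$ is bijective. Hence $\pi$ is bijective
on $\Gr$, and $\Ham\cong\Q$ by induction.
\end{proof}

\begin{remark}
These are the presentations of~\cite[Th.~2.3.1, 3.2.1]{Lys24}. Indeed,
$\partial(g_1\wedge g_2)=g_2-g_1$. So $\R$ is spanned by the associators
$(uv)w-u(vw)$, where a term is omitted if its inner pair is not an edge. Likewise,
$\Ho$ is spanned by $\alpha(uv)-\alpha(vu)$, where $\alpha$ is the one-vertex
cycle.
\end{remark}

\section{Syzygies and counting formulas}\label{sec::applications}
In this section, we recover from the complex of cuts the explicit information that
accompanies the main theorem in~\cite{Lys24}.

\subsection{Koszul duals}
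Let $\M=\one$ in the path case and $\M=\CycHam$ in the cycle case. A basis element
of $\E$ orders the two inputs of a node. So $\F(\Gr)$ has a basis, defined up to
signs, of planar binary $\Gr$-admissible trees. Such a tree \emph{realises} the
ordering obtained by reading its leaves from left to right. The realised orderings
form the sets $\Plan(\Gr)$ and $\CycEq(\Gr)$ of~\cite{Lys24}.

\begin{cor}
The space of syzygies $\M^{\ac}(\Gr)$ has a basis indexed by the realised
orderings. The basis element of $\sigma$ is a signed sum of all trees realising
$\sigma$.
\end{cor}
\begin{proof}
Let $w_\sigma\in\W(\Gr)$ be the product of all gaps of $\sigma$. Since
$\varphi\psi=\Id$, the elements $\varphi(w_\sigma)$ span $\M^{\ac}(\Gr)$. Let $T$
be a planar tree with a cherry $e$ whose leaves are $u,v$ in this order.
By~\eqref{eq::lift}, the coefficient of $T$ in $\varphi(w_\sigma)$ is zero unless
$(u,v)$ is a gap of $\sigma$. If it is a gap, this coefficient is, up to sign, that
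of $T/e$ in $\varphi(w_{\sigma/e})$, where $\sigma/e$ is obtained by merging $u$
and $v$. By induction on $n$, the coefficient is $\pm1$ if $T$ realises $\sigma$
and zero otherwise. The non-zero elements $\varphi(w_\sigma)$ thus have disjoint
supports, so they form a basis.
\end{proof}

\subsection{Complement graphs}
Write $\HP$ and $\HC$ for the numbers of directed Hamiltonian paths and cycles.

\begin{cor}[{\cite[Th.~5.1.1]{Lys24}}]
For a graph $\Gr$ with $n\geq2$ vertices,
\begin{align*}
\sum_{I\vdash\Gr}(-1)^{|I|-1}\,|I|!\prod_{G\in I}\HP(\Gr|_G)
&=(-1)^{n-1}\HP(\overline{\Gr}),\\
\sum_{I\vdash\Gr}(-1)^{|I|-1}(|I|-1)!\prod_{G\in I}\HP(\Gr|_G)
&=\HC(\Gr)+(-1)^{n-1}\HC(\overline{\Gr}).
\end{align*}
\end{cor}
\begin{proof}
The orderings without good gaps are the directed Hamiltonian paths, respectively
cycles, of $\overline{\Gr}$. Compute the Euler characteristic of the complex of
cuts once from~\eqref{eq::linear} and once from Proposition~\ref{prop::cuts}.
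\end{proof}

\end{document}
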